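# Global model reduction for coupled wave equations of semiconductor lasers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coupled wave model of a multi-section laser is a linear hyperbolic system for the optical field, coupled to carrier densities that relax at a small rate $\varepsilon$. Sieber reduced it to ordinary differential equations near critical densities, for bounded fields and without injection. We extend the reduction to fields and discontinuous injected signals of order $\varepsilon^{-1/2}$. Near a critical density no bound on the field is needed at all. We then prove a global theorem that assumes only a negative essential growth rate: on a time interval of length $T$, each solution is tracked exponentially by finitely many reduced systems, with $O(1+\varepsilon T)$ restarts. For one section a single inertial manifold exists, under a condition that is sharp up to the borderline case. For two sections it need not exist. We also answer Sieber's question about dominant point spectrum in the negative.

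*Keywords:* laser dynamics, invariant manifold, inertial manifold, hyperbolic system

## 1 Introduction

Many multi-section semiconductor lasers are built to emit pulses. Their analysis relies on mode approximations, which replace the optical field by a few instantaneous cavity modes (see [5] for a recent example). One would like to know that these ordinary differential equations (ODEs) describe all long-time behavior of the underlying wave equations.

The basic result is due to Sieber [1]. He considers the coupled wave model in the form
$$\dot E=H(n)E,\qquad \dot n=\varepsilon F(n,E),$$
where $E$ is the field and $n\in\mathbb R^m$ holds the carrier densities. He fixes a bound $R$ and a set of critical densities with a uniform spectral gap. For $\varepsilon<\varepsilon_0(R)$ he obtains a finite-dimensional invariant manifold that attracts a solution while $\|E\|\le R$ and $n$ stays near this set. Both conditions are restrictive. A pulse that uses up a fixed fraction of the carriers has $\|E\|^2\sim1/\varepsilon$, and between pulses $n$ may be far from critical.

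Related reductions are given in [2] and, for ODEs, in [3]. Lichtner, Radziunas and Recke [4] construct centre manifolds for a richer, non-autonomous model, so time-dependent forcing as such is not new here. To our knowledge, all these reductions are local in the sense just described. For the Maxwell–Bloch equations of a ring laser there are a finite-dimensional attractor [6] and slow manifolds in a different limit [7]. Counterexamples to inertial manifolds are known for abstract parabolic equations [8].

We remove the restrictions in three steps. First, we construct the manifold for fields of order $\varepsilon^{-1/2}$. Second, we use the energy balance of [1] to bound the total variation of $n$ along every solution. This turns the local reduction into a global one. Third, we decide whether one manifold can serve for all solutions.

Section 2 introduces the model and Section 3 summarizes the results. Sections 4 and 5 contain the a-priori estimates and the spectral theory. The local and global reductions are proved in Sections 6 and 7. Section 8 treats inertial manifolds, and Section 9 lists what remains open.

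## 2 The coupled wave model in the scaling of large fields

The cavity $[0,L]$ consists of sections $S_k$ of length $l_k$, $k=1,\dots,m$, with $l_1=1$. The unknowns are the field $u=(\psi,p)\in X=L^2([0,L];\mathbb C^2\times\mathbb C^2)$ and the densities $n\in\mathcal D=(\underline n,\infty)^m$. They satisfy
$$\begin{aligned}
\partial_t\psi&=\begin{pmatrix}-\partial_z&-i\kappa\\-i\kappa&\partial_z\end{pmatrix}\psi+\beta(n)\psi+\rho(n)p,\\
\partial_tp&=\Gamma(n)\psi+(i\Omega(n)-\Gamma(n))p,\\
\dot n_k&=\varepsilon(I_k-n_k/\tau_k)-g_k(n_k,u),\\
\psi_1(t,0)&=r_0\psi_2(t,0)+\alpha(t),\qquad \psi_2(t,L)=r_L\psi_1(t,L),
\end{aligned}\tag{1}$$
where $\beta=(1+i\alpha_H)G-d-\rho$ and
$$l_kg_k=\int_{S_k}(G_k-\rho_k)|\psi|^2+\rho_k\operatorname{Re}(\psi^*p)\,dz .$$
This is the system of [1] with
$$u=\sqrt\varepsilon\,E,$$
and with the injection $\alpha$ scaled by the same factor.

The assumptions are those of [1].

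- On $S_k$ the coefficients are constant in $z$ and depend only on $n_k$.
- The numbers $\kappa_k,\alpha_{H,k}$ are real. Moreover, $\operatorname{Re}d_k>0$, $|r_0|,|r_L|<1$, $I_k,\tau_k>0$ and $I_k\tau_k>\underline n$.
- The gain $G_k$ is smooth, increases strictly from $-\infty$ to $\infty$, and vanishes at $1$.
- The real functions $\rho_k,\Omega_k,\Gamma_k$ are smooth and Lipschitz. The last two are bounded, and $\Gamma_k>1$.
- The function $\rho_k$ is bounded near $\underline n$, is non-negative on $[1,\infty)$, and is $o(G_k)$ at $\infty$.

Statements about absorbing sets use one more condition, which holds for linear gain:

**(D)** Either $\underline n=-\infty$, or every $\rho_k$ vanishes near $\underline n$.

The injection $\alpha:\mathbb R\to\mathbb C$ is measurable, and its size is
$$\alpha_*=\sup_t\Big(\int_t^{t+1}|\alpha|^2\Big)^{1/2}.$$
We assume $0<\varepsilon\le1$ and $\alpha_*\le1$. Solutions are mild solutions, which exist for all positive times [1, Sect. 4]. Constants $c,C$ do not depend on $\varepsilon$, $\alpha$ or the solution, except in Section 8.

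For $\alpha=0$ the field equation reads $\dot u=H(n)u$. We write $H(n)=H_*+D(n)$. Here $H_*=\operatorname{diag}(-\partial_z,\partial_z,0,0)$ generates a contraction semigroup, and $D(n)$ is a bounded multiplication operator. The injection is carried by the free wave $e=(e_1,e_2,0,0)$, where
$$e_1(t,z)=\sum_{j\ge0}(r_0r_L)^j\alpha(t-z-2jL),\qquad e_2(t,z)=r_Le_1(t,2L-z).$$
It satisfies $e\in C(\mathbb R;X)$ and $\|e(t)\|\le C\alpha_*$. The difference $U=u-e$ has homogeneous boundary conditions and solves
$$\dot U=H(n)U+D(n)e(t).\tag{2}$$

## 3 Non-technical overview

### 3.1 The carrier density is slow on average

During a large pulse $\dot n$ is of order one. However, the cavity loses energy at a rate of order one and gains it at rate $\varepsilon+\alpha_*^2$. The total variation of $n$ on $[0,T]$ is therefore $O(1+(\varepsilon+\alpha_*^2)T)$ (Lemma 1).

### 3.2 Local reduction

Theorem 6 gives a smooth invariant manifold over any compact set of densities with a spectral gap. It applies for $\|u\|\le c$ and $\varepsilon+\alpha_*\le c$, that is, for $\|E\|\le c\,\varepsilon^{-1/2}$. No larger order of $E$ occurs in the absorbing set of Lemma 2.

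Theorem 8 removes the bound on the field altogether. It applies near any single critical density, and near any compact critical set with a uniform gap and simple critical eigenvalues.

### 3.3 Global reduction

Wherever the essential growth rate is negative, $H(n)$ has a gap, though its position and the number of modes depend on $n$. By Section 3.1, a solution can only rarely produce a large pulse or move from one gap to another. Theorem 9 concludes that it is tracked by finitely many ODEs, with few restarts. If $r_0r_L=0$ and (D) holds, this covers every solution.

### 3.4 Inertial manifolds

The best possible reduction would be one manifold that attracts all solutions. For $m=1$ it exists if the high-frequency growth rate is negative up to the density $I\tau$, and it does not exist if that rate is positive somewhere in this range (Theorem 10). For $m=2$ it can fail to exist even with $r_0=r_L=0$ (Theorem 11).

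## 4 A-priori estimates

Let $\Sigma(n)=\sum_kl_kn_k$ be the total number of carriers.

**Lemma 1 (bounded variation).** *Let $N_0\subset\mathcal D$ be compact. There are $c,C>0$ such that every solution whose density stays in a set $N\subset N_0$ on $[s,t]$ satisfies*
$$\|u(t)\|^2\le Ce^{-c(t-s)}\|u(s)\|^2+C\big(\operatorname{osc}_N\Sigma+\varepsilon+\alpha_*^2\big),\tag{3}$$
$$\int_s^t\big(\|u\|^2+|\dot n|\big)\le C\big(1+\|u(s)\|^2+(\varepsilon+\alpha_*^2)(t-s)\big),\tag{4}$$
$$\|u(t)\|^2\le C\int_{t-1}^t\big(\|u\|^2+|\alpha|^2\big)\qquad\text{if }t-s\ge1.\tag{5}$$

*Proof.* We compute with classical solutions. The integrated inequalities extend to mild solutions by approximation. Put $d_0=\min_k\operatorname{Re}d_k$. Integration by parts gives
$$\frac12\frac d{dt}\|\psi\|^2\le\sum_kl_kg_k-d_0\|\psi\|^2+\frac{|\alpha|^2}{2(1-|r_0|^2)}.\tag{6}$$
Moreover, $\frac d{dt}\|p\|^2\le(\sup\Gamma)\|\psi\|^2-\|p\|^2$. With $\eta=d_0/(2\sup\Gamma)$, the energy $\mathcal E=\frac12\|\psi\|^2+\eta\|p\|^2$ thus satisfies
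$$\dot{\mathcal E}\le\sum_kl_kg_k-\tfrac12d_0\|\psi\|^2-\eta\|p\|^2+C|\alpha|^2.\tag{7}$$
Adding the carrier equations cancels the terms $g_k$. For $n\in N_0$ we obtain
$$\frac d{dt}\big(\mathcal E+\Sigma(n)\big)\le-c\,\mathcal E+C\varepsilon+C|\alpha|^2 .$$
Gronwall's inequality for $\mathcal E+\Sigma-\inf_N\Sigma$ gives (3). Direct integration gives (4), since $|\dot n|\le C(\varepsilon+\|u\|^2)$. Finally, (7) implies $\dot{\mathcal E}\le C\mathcal E+C|\alpha|^2$. Integrating this up to $t$ and averaging over starting times in $[t-1,t]$ gives (5). ∎

**Lemma 2 (absorbing set).** *Assume (D) and $\alpha_*^2\le C_0\varepsilon$. There are a radius $R_a$ and a compact set $N_a\subset\mathcal D$, independent of $\varepsilon$ and $\alpha$, such that $\{\|u\|\le R_a,\ n\in N_a\}$ absorbs every bounded set.*

*Proof.* Let $\underline n=-\infty$. Choose $\nu_*$ such that $G_k-\rho_k+\rho_k^2/\eta\le0$ on $(-\infty,\nu_*]$ for all $k$. Then $l_kg_k\le\frac\eta4\|p\|_{L^2(S_k)}^2$ whenever $n_k\le\nu_*$.

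Take a smooth $\phi\ge0$ with $|\phi'|\le1$, $\phi'=1$ on $[\nu_*,\infty)$, and $\phi'=-1$ near $-\infty$. In the derivative of $W=\mathcal E+\sum l_k\phi(n_k)$, the terms $g_k$ contribute
$$\sum_k(1-\phi'(n_k))\,l_kg_k\le\tfrac\eta2\|p\|^2 .$$
Also $\phi'(\nu)(I_k-\nu/\tau_k)\le C-c\phi(\nu)$. Hence (7) gives
$$\dot W\le-c\varepsilon W+C(\varepsilon+|\alpha|^2).$$
This proves the claim, because $W$ controls $\|u\|^2+|n|$.

If $\underline n$ is finite, the same inequality holds with $\phi(\nu)=\nu-\underline n$. In addition, (D) gives $\dot n_k\ge c\varepsilon$ whenever $n_k$ is close to $\underline n$. ∎

## 5 Spectral gaps for $H(n)$

Put
$$R_0=\frac{\log|r_0r_L|}{2L},\qquad R_\psi(n)=R_0+\frac1L\sum_kl_k\operatorname{Re}\beta_k(n_k),$$
$$R_\infty(n)=\max\Big\{R_\psi(n),\,-\min_k\Gamma_k(n_k)\Big\},$$
with $\log0=-\infty$. Let $A$ be the matrix differential operator in the first line of (1), with homogeneous boundary conditions. It is dissipative and has compact resolvent.

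The essential growth bounds of $e^{tH(n)}$ and $e^{tA}$ are $R_\infty(n)$ and $R_0$; see [9] and [1, Sect. 5]. We use the following standard consequence [10, Sect. V.3]. If $\omega$ exceeds the essential growth bound, then the spectrum in $\operatorname{Re}\lambda\ge\omega$ consists of finitely many eigenvalues of finite multiplicity. On the complementary invariant subspace the growth bound is less than $\omega$.

**Definition 3 (gap).** A compact set $N\subset\mathcal D$ has a *$(\delta,\xi)$-gap*, where $0<\delta<\xi$, if for all $n\in N$ we have $R_\infty(n)<-\xi$ and no eigenvalue of $H(n)$ has real part in $[-\xi,-\delta]$.

A density is *critical* if $R_\infty(n)<0$ and the largest real part of an eigenvalue is $0$. A compact set of critical densities has the *uniform gap* $\xi$ if it has a $(\delta,\xi)$-gap for every $\delta\in(0,\xi)$.

We write $P(n)$ for the spectral projection belonging to $\operatorname{Re}\lambda>-\delta$, and $Q=1-P$. The rank $q$ of $P$ is finite and locally constant, and it may be zero.

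**Lemma 4 (uniform splitting).** *Let $N$ have a $(\delta,\xi)$-gap. Then the gap persists on a neighborhood $O$ of $N$, the maps $P$ and $HP$ are smooth on $O$, and there are $M\ge1$ and $\gamma>0$ with*
$$\|e^{-tH(n)P(n)}\|\le Me^{\delta t},\qquad\|e^{t(H(n)-\gamma P(n))}\|\le Me^{-\xi t}\qquad(t\ge0,\ n\in O).\tag{8}$$
*Every density with $R_\infty<0$ has a compact neighborhood with a gap for which $\xi/\delta$ is as large as we wish.*

*Proof.* Take $\gamma>\xi+\max_N\|D(n)\|$. At a point $n^0\in N$ both estimates hold with strictly smaller exponents. The Riesz integrals that define $P$ and $HP$ at $n^0$ extend smoothly to nearby $n$. Both generators in (8) then change by bounded operators of small norm. So the estimates persist, and with them the gap. Compactness of $N$ makes the constants uniform.

For the last claim, choose $\xi<|R_\infty(n)|$ so small that no eigenvalue has real part in $[-\xi,0)$. Then $\{n\}$ has a $(\delta,\xi)$-gap for every $\delta\in(0,\xi)$. ∎

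Sieber asks whether $H(n)$ always has point spectrum to the right of $R_\infty(n)$ when $\kappa\ne0$ and $r_0r_L\neq0$ [1, end of Sect. 5]. For $m=1$ this is also the case that his existence lemma for critical densities leaves open.

For $m=1$ the coefficients of $H(n)$ are scalars. If $A\varphi=\mu\varphi$, then $H(n)$ acts on the pairs $(x\varphi,y\varphi)$ as the matrix
$$H_\mu(n)=\begin{pmatrix}\mu+\beta(n)&\rho(n)\\ \Gamma(n)&i\Omega(n)-\Gamma(n)\end{pmatrix}.\tag{9}$$
All eigenvalues of $H(n)$ other than $i\Omega-\Gamma$ arise in this way.

**Proposition 5 (dominant eigenvalues).** *Let $m=1$, $\kappa\neq0$ and $r_0r_L\ne0$. Put $b=\frac i4(r_0^{-1}-r_0+r_L^{-1}-r_L)$.*

1. *If $\operatorname{Im}b\ne0$, then every $H(n)$ has infinitely many eigenvalues to the right of $R_\psi(n)$, and a critical density exists.*
2. *If $r_0=r_L=i/2$, $\rho\equiv0$ and $\kappa>0$ is small, then no $H(n)$ has an eigenvalue to the right of $R_\infty(n)$. In particular, there is no critical density.*

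*Proof. Eigenvalues of $A$.* Put $\zeta^2=\mu^2+\kappa^2$. Solving $A\varphi=\mu\varphi$ gives the characteristic equation
$$(1-r_0r_L)\cosh\zeta+\big[(1+r_0r_L)\mu+i\kappa(r_0+r_L)\big]\frac{\sinh\zeta}\zeta=0.\tag{10}$$
For small $\kappa/\mu$ take $\zeta=\mu\sqrt{1+\kappa^2/\mu^2}$. Then (10) becomes
$$e^{2\zeta}=r_0r_L\exp\big(2b\kappa/\mu+O(\kappa^2/\mu^2)\big).$$
If $\kappa$ and $\operatorname{Re}\mu$ are bounded, then $\operatorname{Re}(\zeta-\mu)=O(\kappa^2/|\mu|^2)$. Such eigenvalues therefore satisfy
$$\operatorname{Re}\mu=R_0+\kappa\operatorname{Re}(b/\mu)+O(\kappa^2/|\mu|^2).\tag{11}$$
By Rouché's theorem there are eigenvalues $\mu_j=\frac12\log(r_0r_L)+\pi ij+O(1/j)$ for all large $|j|$. The matrix $H_{\mu_j}(n)$ has a simple eigenvalue $\lambda_j(n)=\mu_j+\beta+\rho\Gamma/\mu_j+O(j^{-2})$. Hence, locally uniformly in $n$,
$$\operatorname{Re}\lambda_j(n)=R_\psi(n)+\frac{\kappa\operatorname{Im}b}{\pi j}+O(j^{-2}).\tag{12}$$
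This formula also holds for $\kappa=0$.

*Case 1.* The first claim follows from (12) by choosing the sign of $j$. Let $\nu_0$ be the smallest zero of $R_\psi$, so that $R_\infty<0$ on $(\underline n,\nu_0)$. Just below $\nu_0$ there is an eigenvalue with positive real part.

An eigenvalue with $\operatorname{Re}\lambda\ge0$ satisfies $\lambda=\mu+\beta+\rho\Gamma/(\lambda-i\Omega+\Gamma)$, which forces $\operatorname{Re}\beta+|\rho|\ge0$. So near $\underline n$ all eigenvalues have negative real part. Both situations are open in $(\underline n,\nu_0)$. Some density belongs to neither, and it is critical.

*Case 2.* Here $b=5/4$ and $R_0=-\log2$. For $\kappa=0$ we have $e^{2A}=r_0r_L$, and hence $\|e^{tA}\|\le Ce^{R_0t}$. For small $\kappa$, all eigenvalues therefore satisfy $\operatorname{Re}\mu\le R_0+C\kappa\le R_0/2$. If one had $\operatorname{Re}\mu\ge R_0$, then (11) would give
$$0\le\operatorname{Re}\mu-R_0\le\big(\tfrac58R_0\kappa+C\kappa^2\big)|\mu|^{-2}<0 .$$
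Thus $\operatorname{Re}\mu<R_0$ for every eigenvalue of $A$. Since $\rho=0$, the eigenvalues of $H(n)$ are $\mu+\beta$ and $i\Omega-\Gamma$. ∎

## 6 Invariant manifolds for large fields

**Theorem 6 (model reduction).** *Let $N$ have a $(\delta,\xi)$-gap. Let $\ell\ge2$ be an integer with $(\ell+1)\delta<\xi$, and let $0<\Delta<\xi$. There are an open set $O_1\supset N$ and constants $c,r,C>0$ with the following property.*

*For $\varepsilon+\alpha_*\le c$ there is a continuous function $h(t,w,n)\in\ker P(n)$, defined for $t\in\mathbb R$ and $(w,n)$ in*
$$\mathcal B=\{(w,n):n\in O_1,\ w\in\operatorname{Ran}P(n),\ \|w\|<r/2\},$$
*such that the sets $\mathcal C_t=\{(e(t)+w+h(t,w,n),\,n):(w,n)\in\mathcal B\}$ satisfy:*

1. *(Smoothness) The function $h$ is $C^\ell$ in $(w,n,\varepsilon)$, with derivatives bounded uniformly in $t$ and $\alpha$. The manifold $\mathcal C_t$ has real dimension $2q+m$.*

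2. *(Invariance and flow) A solution that starts on $\mathcal C_{t_0}$ stays on $\mathcal C_t$ while $(w,n)\in\mathcal B$. It obeys the ODE*
$$\begin{aligned}\dot w&=H(n)w+\partial_nP(n)[\dot n]\,(w+h)+P(n)D(n)e,\\ \dot n&=\varepsilon(I-n/\tau)-g(n,e+w+h).\end{aligned}\tag{13}$$

3. *(Tracking) Let a solution satisfy $n(t)\in N$ and $\|u(t)\|\le c$ on an interval $[t_0,t_1]$ or $[t_0,\infty)$. Then there is a solution $(\bar u,\bar n)$ on $\mathcal C_t$ such that, on this interval,*
$$\|u(t)-\bar u(t)\|+|n(t)-\bar n(t)|\le Ce^{-\Delta(t-t_0)}\,\big\|QU-h(t_0,PU,n)\big\|_{t=t_0}.$$

4. *(Autonomous case) If $\alpha=0$, then $h$ is independent of $t$, commutes with the rotations $w\mapsto e^{i\phi}w$, and satisfies $\|h\|\le C(\varepsilon+\|w\|^2)\|w\|$.*

For $E_c=\varepsilon^{-1/2}w$, the last estimate reads $\|E-E_c\|\le C\varepsilon(1+\|E_c\|^2)\|E_c\|$. For bounded $E_c$ this is the order found in [1].

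The proof uses Hadamard's graph transform (see [11, 12]). We include the version that we need.

**Lemma 7 (graph transform).** *Let $\mathcal Y,\mathcal Z$ be real Banach spaces, and let $B\subset\mathcal Z$ be a closed ball about $0$. Let $a\ge1$ and $b>0$ satisfy $a^{\ell+1}b<1$, and let $\sigma$ be sufficiently small in terms of $a,b,\ell$. Let the maps $\Phi_j=(\Phi_j^y,\Phi_j^v):\mathcal Y\times B\to\mathcal Y\times B$, $j\in\mathbb Z$, have uniformly bounded derivatives of orders $1,\dots,\ell+1$, and assume*
$$\|(\partial_y\Phi^y_j)^{-1}\|\le a,\qquad\|\partial_v\Phi_j^v\|\le b,\qquad\|\partial_v\Phi_j^y\|,\ \|\partial_y\Phi_j^v\|\le\sigma .$$
*Then there are maps $h_j:\mathcal Y\to B$, uniformly bounded in $C^\ell$ and with $\|Dh_j\|\le\frac12$, such that $\Phi_j$ maps the graph of $h_j$ bijectively onto that of $h_{j+1}$. Every orbit defined for all $j\le0$ lies on these graphs.*

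*If $(y_j,v_j)_{0\le j\le J}$ is any orbit, and $(\bar y_j,\bar v_j)$ is the orbit on the graphs with $\bar y_J=y_J$, then*
$$\|y_j-\bar y_j\|\le\|v_j-\bar v_j\|\le2(b+\sigma)^j\|v_0-h_0(y_0)\|.\tag{14}$$

*Proof. Transform of a graph.* Drop the index $j$. Let $h:\mathcal Y\to B$ be $C^{\ell+1}$ with $\|Dh\|\le\frac12$. The map $F=\Phi^y(\cdot,h(\cdot))$ satisfies $\|DF^{-1}\|\le a'=a/(1-a\sigma)$. By Hadamard's global inverse theorem it is a diffeomorphism of $\mathcal Y$.

Define $\tilde h$ by $\tilde h\circ F=\Phi^v(\cdot,h(\cdot))$. Then $\|D\tilde h\|\le a'(\sigma+b/2)\le\frac12$. Differentiate the defining relation $i$ times, where $2\le i\le\ell+1$. The derivative $D^ih$ enters only with the factor $\partial_v\Phi^v-D\tilde h\,\partial_v\Phi^y$. Hence
$$\|D^i\tilde h\|\le a'^{\,i}(b+\sigma)\|D^ih\|+C_i,$$
where $C_i$ depends only on $\Phi$ and on bounds for the lower derivatives of $h$ and $\tilde h$. Since $a'^{\,\ell+1}(b+\sigma)<1$, we can choose recursively bounds for $D^2h,\dots,D^{\ell+1}h$ that the transform preserves.

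*Convergence.* Comparing the images of $(y,v)$ and $(y,h(y))$ gives
$$\|\Phi^v(y,v)-\tilde h(\Phi^y(y,v))\|\le(b+\sigma)\|v-h(y)\|.$$
So the transform contracts the supremum norm. Start it from $h=0$ at time $-J$ and let $J\to\infty$. The iterates converge uniformly, and hence in $C^\ell$ by interpolation. The limits $h_j$ are invariant, and the argument for $F$ gives bijectivity. The last displayed inequality also shows that backward orbits lie on the graphs.

*Tracking.* The differences $y',v'$ of two orbits satisfy
$$\|y'_{j+1}\|\ge a^{-1}\|y_j'\|-\sigma\|v_j'\|,\qquad\|v'_{j+1}\|\le b\|v'_j\|+\sigma\|y_j'\|.$$
As $a^{-1}-\sigma>b+\sigma$, the inequality $\|y_j'\|>\|v_j'\|$ propagates forward. In (14) it fails at $j=J$, so it fails for all $j\le J$. Therefore $\|v'_{j+1}\|\le(b+\sigma)\|v_j'\|$. Finally, $\|v_0'\|\le\|v_0-h_0(y_0)\|+\frac12\|v_0'\|$. ∎

*Proof of Theorem 6.*

*Extension of the linear part.* Take smooth functions $\theta_1,\theta_2:\mathbb R^m\to[0,1]$ with compact support in $O$. We require $\theta_1=1$ on the support of $\theta_2$, and $\theta_2=1$ on an open set $O_1\supset N$. Put
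$$L_c=\theta_1HP,\qquad L_s=H_*+\theta_1(D-\gamma P)-\Lambda(1-\theta_2).$$
If $\Lambda$ is large, then for all $n\in\mathbb R^m$ and $t\ge0$,
$$\|e^{-tL_c(n)}\|\le Me^{\delta t},\qquad\|e^{tL_s(n)}\|\le Me^{-\xi t}.$$
The second bound follows from (8) where $\theta_1=1$, and from $\theta_2=0$ elsewhere.

Fix $T$ so large that $a=2Me^{\delta T}$ and $b=2Me^{-\xi T}$ satisfy $a^{\ell+1}b<1$ and $2b\le e^{-\Delta T}$.

*Cut-off.* Let $\sigma_1$ be small. If $r$ is much smaller than $\sigma_1$, there is a smooth $\vartheta:[0,\infty)\to[0,1]$ with $\vartheta=1$ on $[0,2r]$, $\vartheta=0$ on $[\sigma_1,\infty)$, and $|x\vartheta'(x)|\le\sigma_1$. Let
$$\chi=\theta_2(n)\,\chi_0\big((\|w\|^2+\|v\|^2)/r^2\big),$$
where $\chi_0$ is a smooth cut-off that equals $1$ on $[0,1]$ and $0$ on $[4,\infty)$. Put $c=r^2/2$.

We let $w$ and $v$ range over all of $X$, which avoids the choice of a basis of $\operatorname{Ran}P(n)$. Consider
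$$\begin{aligned}
\dot n&=f:=\chi\,[\varepsilon(I-n/\tau)-g(n,U+e)],\\
\dot w&=\vartheta(\|w\|)L_c(n)w+\dot PU+\chi PDe,\\
\dot v&=L_s(n)v-\dot PU+\chi QDe,
\end{aligned}\tag{15}$$
where $U=Pw+Qv$ and $\dot P=\partial_nP[f]$. Apart from $\vartheta L_cw$ and $L_sv$, all terms are $O(r^2)$ and have first derivatives $O(r)$. Here and in the rest of the proof, implied constants do not depend on $r$ or $\sigma_1$.

*Verification of the conditions of Lemma 7.* Over a time interval of length $T$, the density changes by $O(r^2)$. Gronwall's inequality gives
$$\|v(t+T)\|\le b\|v(t)\|+Cr^2.\tag{16}$$
So the time-$T$ maps preserve the ball $B=\{\|v\|\le r\}$, and $\|v\|\le Cr$ at intermediate times.

The factor $\vartheta(\|w(t)\|)$ changes by $O(\sigma_1)$, because $\dot w=\vartheta L_cw$ wherever $\vartheta'\ne0$. The derivative of $\vartheta(\|w\|)L_c(n)w$ consists of $\vartheta L_c$, acting on the variation of $w$, and terms of norm $O(\sigma_1)$. The $n$-derivative of $L_s(n)v$ is $O(r)$. Thus the variational equation is an $O(\sigma_1)$ perturbation of the diagonal system with coefficients frozen at the initial time. In the variables $(w,n,v)$, the time-$T$ map has derivative
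$$\operatorname{diag}\big(e^{T\vartheta L_c},\,1,\,e^{TL_s}\big)+O(\sigma_1).$$
Its derivatives up to order $\ell+1$ are bounded in terms of $r$, uniformly in the initial time, $\varepsilon$ and $\alpha$. Lemma 7 therefore applies with $y=(w,n)$ and $\sigma=C\sigma_1\le b$.

*The invariant graph.* Apply the lemma to the times $t+jT$, and call the resulting map $h_0$ now $h(t,\cdot)$. By (16), a solution on a negative half-line with bounded $v$ satisfies $\|v\|\le Cr^2\le r$. Hence the graph of $h(t,\cdot)$ consists exactly of the values at time $t$ of such solutions.

It follows that the graphs are invariant in continuous time and that $\|h\|\le Cr^2$. Invariance and the Lipschitz bound in $y$ give continuity in $t$. For smoothness in $\varepsilon$, write $\varepsilon=r^2\sin x$ and add to $y$ a variable $x$ with $\dot x=0$. None of the estimates changes.

*Return to the original system.* The set $\{\theta_2>0\}$ is invariant in both time directions. On it $L_s$ commutes with $P$. The identities $Q\dot P=\dot PP$ and $P\dot P=\dot PQ$ give
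$$\frac d{dt}(Qw)=-\dot P\,Qw,\qquad\frac d{dt}(Pv)=(L_s+\dot P)\,Pv .$$
So the condition $Qw=0$ is preserved in both directions. The second equation contracts by the factor $b$ in time $T$. Hence $Pv=0$ on the graph, where $v$ is bounded in the past.

Where $Qw=Pv=0$ and all cut-offs equal one, (15) is equivalent to (2) together with the carrier equation, via $w=PU$ and $v=QU$. Restricting $h$ to $\mathcal B$ proves assertions 1 and 2.

*Tracking.* A solution as in assertion 3 has $\|w\|+\|v\|\le Cr^2$, so it solves (15). Continue it by (15) up to a time $t_0+JT\ge t_1$ and apply (14). The comparison orbit has $Q\bar w=0$ at the final time, and hence at all times.

The flow has a Lipschitz constant on $[0,T]$ that does not depend on $r$. This gives the stated estimate at intermediate times. The error is at most $Cr^2$, so for small $r$ the comparison orbit stays in $\mathcal B$ and solves (1). On an infinite interval, let $J\to\infty$ and take a convergent subsequence of the initial points, which lie in a compact subset of $\mathcal B$.

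*The autonomous case.* Time independence and equivariance follow from the characterization of the graph. The set $w=v=0$ is invariant, so $h(0,n)=0$. On the graph we thus have $\|v\|\le\|w\|/2$ and $|f|\le C(\varepsilon+\|w\|^2)$.

Let $w_j,v_j$ be the values at time $jT$. Comparison with the frozen system, as above, gives $\|w_{-j}\|\le a^j\|w_0\|$ for $j\ge0$, and
$$\|v_{j+1}\|\le b\|v_j\|+C(\varepsilon+\|w_j\|^2)\|w_j\| .$$
Summing over $j<0$ proves assertion 4, since $a^3b<1$. ∎

Near critical densities, the hypothesis $\|u\|\le c$ follows from the hypothesis on $n$.

**Theorem 8 (reduction without a bound on the field).** *Let $\mathcal K$ be a compact set of critical densities with uniform gap $\xi$, and let $\ell\ge2$ and $0<\Delta<\xi$. Assume one of the following:*

- *(a) $\Sigma$ is constant on $\mathcal K$; for example, $\mathcal K$ is a point.*
- *(b) The imaginary eigenvalues of $H(n)$ are algebraically simple for all $n\in\mathcal K$.*

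*Then there are a neighborhood $N$ of $\mathcal K$, constants $c_0,C>0$ and, for $\varepsilon+\alpha_*\le c_0$, manifolds $\mathcal C_t$ as in Theorem 6 with the following property. Every solution, whatever the size of $u(0)$, is tracked as in Theorem 6(3) from the time*
$$t_0=C\big(1+\log(1+\|u(0)\|)\big)$$
*on, for as long as its density has stayed in $N$.*

*Proof.* Apply Theorem 6 to a compact neighborhood $N_0$ of $\mathcal K$, and let $c$ be its constant. We must choose $N\subset N_0$ and $c_0$ so that $\|u(t)\|\le c$ for $t\ge t_0$. In case (a) this follows from (3), because $\operatorname{osc}_N\Sigma$ becomes arbitrarily small as $N$ shrinks.

In case (b) we may assume that the eigenvalues $\lambda_j$ belonging to $P$ are simple on $N_0$. Their projections $P_j$ and the derivatives $\partial_nP_j$ are then bounded there. Let $T_1\ge1$ be large. Choose $N$ so that $\operatorname{Re}\lambda_j\le1/T_1$ on $N$, and let $c_0\le T_1^{-2}$. The constants below do not depend on $T_1$.

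By (3), $\|u\|\le C$ after the time $C\log(1+\|u(0)\|)$. On any later interval $[t-T_1,t]$, estimate (4) gives $\int(\|u\|^2+|\dot n|)\le C$. So this interval contains a time $s$ with $\|u(s)\|^2\le C/T_1$. Label the eigenvalues continuously along the path $n(\cdot)$. Then
$$\frac d{dt}(P_jU)=\lambda_jP_jU+\dot P_jU+P_jDe,$$
$$\frac d{dt}(QU)=(H-\gamma P)QU-\dot PU+QDe .$$

The evolution operators of $\lambda_j(n(\cdot))$ and of $(H-\gamma P)(n(\cdot))$ are bounded by $C$ on the interval. For the first this follows from the choice of $N$. For the second, the bound on $\int|\dot n|$ lets us cut the interval into at most $C$ pieces on which the generator varies by at most $\xi/M$. By (8), each piece contributes a factor of at most $M$. Hence
$$\|U(t')\|\le C\Big(\|U(s)\|+\alpha_*T_1+\int_s^{t'}|\dot n|\,\|U\|\Big)\qquad(s\le t'\le t).$$
Gronwall's inequality gives $\|u(t)\|\le CT_1^{-1/2}$, which is below $c$ for large $T_1$. ∎

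## 7 Global reduction without a gap condition

**Theorem 9 (global reduction).** *Let $N\subset\mathcal D$ be compact with $R_\infty<0$ on $N$, and let $\ell\ge2$ and $R>0$. There are constants $c_0,C,\Delta>0$ and finitely many compact sets $N^1,\dots,N^K$ with gaps such that the following holds for $\varepsilon+\alpha_*\le c_0$. Denote by $\mathcal C_t^1,\dots,\mathcal C_t^K$ the $C^\ell$ manifolds that Theorem 6 assigns to these sets.*

*For every solution with $\|u(0)\|\le R$ and $n(t)\in N$ on $[0,T]$, there are times $0=t_0<\dots<t_J=T$ with*
$$J\le C\big(1+(\varepsilon+\alpha_*^2)T\big).$$
*On each non-empty interval $[t_j+1,t_{j+1}]$ there is a solution $(\bar u,\bar n)$ on one of the manifolds with*
$$\|u(t)-\bar u(t)\|+|n(t)-\bar n(t)|\le Ce^{-\Delta(t-t_j)}.$$

*Proof.* By Lemma 4, $N$ is covered by the interiors of finitely many compact sets $N^i$ to which Theorem 6 applies. Let $c$ and $\Delta$ be the smallest of the resulting constants, and put $c_0=c$. Choose $\eta>0$ so small that every closed $\eta$-ball centred in $N$ lies in one $N^i$. We also require $C\eta\le c^2$, with $C$ from (5).

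By (4), the continuous non-decreasing function
$$V(t)=\int_0^t\big(\|u\|^2+|\alpha|^2+|\dot n|\big)$$
satisfies $V(T)\le C(1+(\varepsilon+\alpha_*^2)T)$. Cut $[0,T]$ into at most $1+V(T)/\eta$ intervals $[t_j,t_{j+1}]$ on which $V$ grows by at most $\eta$.

On each of them $n$ stays in one $N^i$. By (5), $\|u\|\le c$ on $[t_j+1,t_{j+1}]$. Theorem 6(3) now applies. ∎

*Remarks.* Assume (D) and $\alpha_*^2\le C_0\varepsilon$, and suppose that $R_\infty<0$ on the absorbing set $N_a$. The last condition always holds if $r_0r_L=0$. By Lemma 2, the theorem then applies for small $\varepsilon$ to *every* solution after a transient. The number of restarts is $O(1+\varepsilon T)$, and the number and dimensions of the ODEs do not depend on $\varepsilon$.

In this situation, for $0<\theta<\frac12$, every solution spends an asymptotic fraction of at most $C\varepsilon\log(1/\theta)$ of its time at distance greater than $\theta$ from the manifolds.

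## 8 Inertial manifolds

In this section $\alpha=0$, and constants may depend on $\varepsilon$. An *inertial manifold* is a closed, positively invariant set that attracts bounded sets exponentially and is a Lipschitz graph over a subset of a finite-dimensional subspace. It contains every solution that is bounded on $\mathbb R$.

**Theorem 10 (one section).** *Let $m=1$, assume (D), and put $R_*=\sup\{R_\psi(\nu):\underline n<\nu\le I\tau\}$.*

1. *Let $R_*<0$, which is automatic if $r_0r_L=0$, and let $\varepsilon\le2\tau\operatorname{Re}d$. Then $A$ has a spectral projection $\Pi$ of finite rank such that $(\operatorname{Ran}\Pi)^2\times\mathcal D$ is an inertial manifold.*
2. *If $R_*>0$, there is no inertial manifold for any $\varepsilon$.*

*Proof. Confinement of the density.* By (6) and the bound on $\varepsilon$, the function $W=\frac12\|\psi\|^2+n$ satisfies $\dot W\le(\varepsilon/\tau)(I\tau-W)$. Together with Lemma 2, this shows that every bounded set enters a region where $u$ and $\dot n$ are bounded and $n$ lies in a fixed compact interval on which $R_\psi<0$. Choose $\omega>R_0$ and $0<c\le\frac12$ with $\omega+\operatorname{Re}\beta\le-2c$ on this interval.

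*Choice of the projection.* For small $\eta>0$, let $\Pi$ belong to the finitely many eigenvalues of $A$ with $\operatorname{Re}\mu\ge\omega$ or $|\mu|\le1/\eta$. All coefficients are scalars and commute with $\Pi$. So $(\operatorname{Ran}\Pi)^2\times\mathcal D$ is invariant, and $(1-\Pi)\psi$ and $(1-\Pi)p$ solve the field equations. We call these two components $\psi$ and $p$ again.

The restriction $A_1$ of $A$ to $\ker\Pi$ has growth bound below $\omega$, and $A_1^{-1}$ has spectral radius below $\eta$. Therefore
$$|x|=\sup_{t\ge0,\ j\ge0}e^{-\omega t}\eta^{-j}\|e^{tA_1}A_1^{-j}x\|$$
is an equivalent norm on $\ker\Pi$. In it, $|e^{tA_1}|\le e^{\omega t}$ and $|A_1^{-1}|\le\eta$.

*Decay of the remaining modes.* Put $\tilde p=p-\Gamma(n)A_1^{-1}\psi$. Then
$$\dot\psi=(A_1+\beta)\psi+\rho\tilde p+\rho\Gamma A_1^{-1}\psi,$$
$$\dot{\tilde p}=(i\Omega-\Gamma)\tilde p+A_1^{-1}\big[((i\Omega-\Gamma-\beta)\Gamma-\dot\Gamma)\psi-\Gamma\rho\,p\big].$$
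The upper right derivatives of the norms thus satisfy
$$D^+|\psi|\le-2c|\psi|+C|\tilde p|+C\eta|\psi|,\qquad D^+|\tilde p|\le-|\tilde p|+C\eta(|\psi|+|\tilde p|),$$
with $C$ independent of $\eta$. For small $\eta$, the quantity $|\psi|+4C|\tilde p|$ decays at rate $c$. This proves assertion 1.

*Non-existence.* If $R_*>0$, then $r_0r_L\ne0$, and $R_\psi$ changes sign on a compact interval below $I\tau$. By (12), for each large $j$ this interval contains a density $\nu_j$ with $\operatorname{Re}\lambda_j(\nu_j)=0$.

Let $(\varphi_j,y_j\varphi_j)$ be the corresponding eigenvector, with $\|\varphi_j\|=1$. Then $y_j\to0$. The first row of (9) shows that $g$ takes the value $\operatorname{Re}(d-\mu_j)$ on this eigenvector. Hence
$$u=s_je^{\lambda_jt}(\varphi_j,y_j\varphi_j),\qquad n=\nu_j,\qquad s_j^2=\frac{\varepsilon(I-\nu_j/\tau)}{\operatorname{Re}(d-\mu_j)}$$
is a periodic solution.

The numbers $s_j$ are bounded above and away from zero. The sequence $\varphi_j$ has no convergent subsequence, because $(A-1)^{-1}\varphi_j\to0$. So these solutions form a bounded set that is not precompact. No finite-dimensional Lipschitz graph contains such a set. ∎

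The first assertion does not extend to two sections. In the example below, light from a decaying pulse passes through a dispersive output section and concentrates at its far end. The mechanism is related to the weak convergence to zero of normalized orbits of the Volterra operator [13].

**Theorem 11 (two sections).** *There is a laser with $m=2$, $r_0=r_L=0$ and linear gain, satisfying all assumptions of Section 2, with the following property. For every $\varepsilon$, and for every constant $\Omega_2$ outside a discrete set depending on $\varepsilon$, there is no inertial manifold.*

*More precisely, the solutions that are bounded on $\mathbb R$ lie in no finite union of finite-dimensional Lipschitz graphs, and in no finite-dimensional $C^1$ submanifold.*

*Proof.* Take $l_k=d_k=\tau_k=1$, $\alpha_H=0$, $G_k(\nu)=\nu-1$, and
$$\kappa_1=1,\quad\Gamma_1=4,\qquad\kappa_2=0,\quad\Gamma_2=2,\quad\rho_2=1,\quad I_2=1.$$
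We consider solutions whose backward components vanish in $S_2$. Then $S_1$ is a single-section laser with zero reflectivities, and it drives $S_2$.

*A decaying pulse in the first section.* For $S_1$, the left side of (10) is an entire function of exponential type. It is asymptotic to $e^\mu$ as $\mu\to+\infty$, and it equals $\cosh1$ at $0$. By Hadamard's factorization theorem it has a zero $\mu$, since otherwise it would equal $e^\mu$. Let $\varphi$ be a normalized eigenfunction. Then $\operatorname{Re}\mu\le0$. Also $\varphi_1(1)\ne0$, because $\varphi_2(1)=0$.

Put $\nu_*=2-\operatorname{Re}\mu$ and $I_1=\nu_*+2$. Choose a smooth $\rho_1\ge0$ with compact support, $\rho_1(\nu_*)=0$ and $\rho_1(I_1)=6$. Both diagonal entries of $H_\mu(I_1)$ then have real part $-4$. Choose the constant $\Omega_1$ so large that both eigenvalues of $H_\mu(I_1)$ have real part below $-3$.

For fields $(x\varphi,y\varphi)$, the first section is an ODE for $(x,y,n_1)$. By Lemma 2 it has a compact global attractor, which is connected [14]. The attractor contains the asymptotically stable equilibrium $(0,0,I_1)$. It also contains a periodic solution with
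$$n_1=\nu_*,\qquad|x|^2=2\varepsilon/(\nu_*-1).$$
By connectedness, it contains a point of the basin of the equilibrium other than the equilibrium itself.

The solution through this point is bounded on $\mathbb R$, and $|x|+|y|=O(e^{-3t})$ as $t\to\infty$. Moreover $x\not\equiv0$, since otherwise boundedness would force $y=0$ and $n_1=I_1$. Thus $\int_{\mathbb R}e^{\lambda t}x(t)\,dt$ is holomorphic for $0<\operatorname{Re}\lambda<3$ and is not identically zero. For $\Omega_2$ outside a discrete set we obtain
$$\int_{\mathbb R}f\ne0,\qquad\text{where } f(t)=e^{(2-i\Omega_2)t}\varphi_1(1)\,x(t).$$

*The response of the second section.* Use the coordinates $\zeta=z-1\in[0,1]$ and $s=t-\zeta$. Let $\tilde\psi$ and $\tilde p$ be the forward components multiplied by $e^{(2-i\Omega_2)s}$. Put
$$\beta(t)=n_2(t)-3,\qquad B(s,\zeta)=\int_0^\zeta\beta(s+\zeta')\,d\zeta',\qquad (Vw)(\zeta)=\int_0^\zeta w .$$
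The field equations become
$$\tilde\psi=e^B\big(f+Ve^{-B}\tilde p\big),\qquad\partial_s\tilde p=2\tilde\psi.\tag{17}$$
Since $\|V^j\|\le1/j!$ on $C[0,1]$, for bounded $B$ the evolution operator of the homogeneous equation over a time $t$ has norm at most $\sum_j(Ct)^j/j!^2\le e^{2\sqrt{Ct}}$.

Start the second section at time $-j$ with zero field and $n_2=1$. The proof of Lemma 2 bounds these solutions uniformly in $j$. A subsequence of the densities converges locally uniformly by the Arzelà–Ascoli theorem. Since $f=O(e^{2s})$ at $-\infty$, the corresponding fields converge by dominated convergence in Duhamel's formula.

The limit $(u,n)$ is a solution of (1) that is bounded on $\mathbb R$. It satisfies $\tilde p\to0$ as $s\to-\infty$, and $\tilde p=O(e^{C\sqrt s})$ as $s\to\infty$. So the field decays exponentially, and $n_2\to1$ exponentially.

*Asymptotics.* By (17), the function $w=e^{-B}\tilde p$ solves
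$$\partial_sw=2Vw+F,\qquad F=2f-\big(\beta(s+\zeta)-\beta(s)\big)w .$$
The term $F$ decays exponentially as $s\to\infty$, whereas $\|e^{\pm2sV}\|\le e^{2\sqrt{2s}}$. Variation of constants therefore gives
$$w(s)=e^{2sV}w_\infty+o(1)\quad\text{in }C[0,1],\qquad w_\infty=w(0)+\int_0^\infty e^{-2sV}F(s)\,ds .$$
Evaluation at $\zeta=0$ shows that $w_\infty(0)=2\int f\ne0$. After multiplying $w$ by a constant, we have $\operatorname{Re}w_\infty\ge1$ on some interval $[0,\zeta_0]$ with $0<\zeta_0<\frac12$, and $|w_\infty|\le C$ on $[0,1]$.

The operator $e^{2sV}$ preserves positivity. It maps the constant $1$ to the Bessel function
$$\mathcal I(s,\zeta)=\sum_j\frac{(2s\zeta)^j}{j!^2}=\exp\Big(2\sqrt{2s\zeta}+O(\log(2+s))\Big).$$
It maps the indicator function of $[\zeta_0,1]$ to $\mathcal I(s,\zeta-\zeta_0)$ on that interval. Hence $|w|\le C\mathcal I+o(1)$ everywhere, and for $\zeta\ge\frac12$ and large $s$,
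$$\operatorname{Re}w\ge\mathcal I(s,\zeta)-(C+1)\,\mathcal I(s,\zeta-\zeta_0)-o(1)\ge\tfrac12\mathcal I(s,\zeta).$$
By (17), also $|\tilde\psi|\le C\mathcal I$ for large $s$. The field in $S_1$ is $O(e^{-3t})$. For every $\eta\in(0,\frac12)$ we conclude that
$$\|u(t)\|_{L^2(0,2-\eta)}\le e^{-2t+(2+o(1))\sqrt{2t(1-\eta)}},\qquad\|u(t)\|\ge e^{-2t+(2+o(1))\sqrt{2t(1-\eta/2)}}.$$
Thus $u(t)/\|u(t)\|$ concentrates at $z=2$ and converges weakly to $0$.

*Conclusion.* All rotations $(e^{i\phi}u,n)$ are bounded solutions as well. Suppose that they lie in $K$ finite-dimensional Lipschitz graphs, and fix $K+1$ distinct angles. Along some sequence $t\to\infty$, the same two rotated solutions lie on the same graph. Their difference is $(\lambda u(t),0)$ with a constant $\lambda\ne0$.

The graph property gives $\|\lambda u(t)\|\le C\|\Pi(\lambda u(t),0)\|$ for a bounded projection $\Pi$ of finite rank. This contradicts the weak convergence of $u(t)/\|u(t)\|$ to $0$.

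A $C^1$ submanifold containing all bounded solutions contains the limiting equilibrium and is a Lipschitz graph near it. So the same contradiction applies. ∎

## 9 Practical consequences and conclusions

The reduced system (13) is valid for pulses that consume a small but fixed fraction of the carriers, and for injected signals as rough as square waves. Without injection, dropping $h$ from it gives the usual mode approximation, and Theorem 6(4) bounds the omitted term. For arbitrary pulses, finitely many such systems describe a solution during all but a small fraction of the time. Theorem 11 shows that they cannot in general be merged into one inertial manifold.

Several questions remain open.

- Theorem 8 does not cover a critical set that contains a multiple eigenvalue and on which $\Sigma$ is not constant. There we have only Theorems 6 and 9.
- Theorem 10 leaves out the case $R_*=0$, and it asserts exponential attraction but no asymptotic phase.
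- For $m\ge2$ we do not know whether an inertial manifold exists when the whole absorbing set has one gap.
- We do not claim that the number of restarts in Theorem 9 is optimal.

## References

1. J. Sieber, Longtime behavior of coupled wave equations for semiconductor lasers, arXiv:1308.2060.
2. J. Sieber, M. Radziunas, K. R. Schneider, Dynamics of multisection semiconductor lasers, Math. Model. Anal. 9 (2004) 51–66.
3. D. Turaev, Fundamental obstacles to self-pulsations in low-intensity lasers, WIAS Preprint 629 (2001).
4. M. Lichtner, M. Radziunas, L. Recke, Well-posedness, smooth dependence and centre manifold reduction for a semilinear hyperbolic system from laser dynamics, Math. Methods Appl. Sci. 30 (2007) 931–960.
5. K. Seegert, Y. Yu, M. Heuck, J. Mørk, Instantaneous modes in dispersive laser cavities, arXiv:2602.09814.
6. P. Constantin, C. Foias, J. D. Gibbon, Finite-dimensional attractor for the laser equations, Nonlinearity 2 (1989) 241–269.
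7. G. Menon, G. Haller, Infinite dimensional geometric singular perturbation theory for the Maxwell–Bloch equations, SIAM J. Math. Anal. 33 (2001) 315–346.
8. A. Eden, V. Kalantarov, S. Zelik, Counterexamples to the regularity of Mañé projections and global attractors, arXiv:1108.0217.
9. A. F. Neves, H. de Souza Ribeiro, O. Lopes, On the spectrum of evolution operators generated by hyperbolic systems, J. Funct. Anal. 67 (1986) 320–344.
10. K.-J. Engel, R. Nagel, One-Parameter Semigroups for Linear Evolution Equations, Springer, 2000.
11. M. W. Hirsch, C. C. Pugh, M. Shub, Invariant Manifolds, Lecture Notes in Math. 583, Springer, 1977.
12. D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.
13. S. Shkarin, Antisupercyclic operators and orbits of the Volterra operator, J. London Math. Soc. 73 (2006) 506–528.
14. J. K. Hale, Asymptotic Behavior of Dissipative Systems, Amer. Math. Soc., 1988.
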